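\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Necessary and Sufficient Conditions for $\alpha$-Stability\\ of Newton-Raphson Tracking Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes the stability at high controller speeds, or $\alpha$-stability, of the Newton-Raphson tracking technique of Wardi et al.\ for general nonlinear systems. The criterion is the stability of a limit loop in which the predicted output equals the reference. For two of the three controllers in use it is equivalent to $\alpha$-stability. For the third it is equivalent to semiglobal practical $\alpha$-stability, and examples show that neither qualifier can be removed. A regional version allows singular Jacobians. For Lipschitz plants in normal form and short prediction horizons $T$, we prove that stability uniform in $T$ holds if and only if the plant is minimum phase and its relative degrees are at most four. In that setting we also find the sharp threshold for the speed $\alpha$ and the leading term of the true tracking error.
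\end{abstract}

\section{Introduction}

This paper is concerned with a tracking technique due to Wardi, Seatzu, Cort\'es, Egerstedt, Shivam and Buckley \cite{W19,W24}. The technique predicts the output $T$ seconds ahead, and steers the prediction to the reference by a Newton-Raphson flow running at a speed $\alpha$. Its tracking guarantees rest on $\alpha$-stability, a bound on the closed-loop state that is uniform in large $\alpha$. The main theorem of \cite{W19} is a sufficient condition for $\alpha$-stability of linear systems, and the nonlinear case is posed there as the principal open problem.

Later progress concerns differentially flat systems. Niu, Wardi and Abdallah \cite{Niu} use a predictor built on the flat coordinates. They prove local asymptotic stability for regulation, and for time-varying references they analyze a static controller which corresponds to $\alpha=\infty$. Ali Sabry and Notomista \cite{Sabry} apply the criterion of \cite{W24} to the chain of integrators formed by the flat outputs, and compare the resulting controller with the original one. Ref.~\cite{Morales} surveys the theory and reports flight experiments.

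We show that the loop closed by the static controller, which we call the limit loop, decides the question in general. Passing to such a limit is the basic idea of singular perturbations. In particular, \cite{CT,TMN} derive semiglobal practical estimates from input-to-state stability of a reduced system, and \cite{HLC} uses a fast controller to solve an algebraic equation for the input. Those results are sufficient conditions, and they rely on attractivity in the reduced system. We need no attractivity, and this is what makes an equivalence possible. The reason is that every closed-loop trajectory is \emph{exactly} a solution of the limit loop, driven by its own predicted output in place of the reference.

The paper is organized as follows. Section 2 formulates the problem. Section 3 proves the general criterion and specializes it to linear systems. Section 4 derives conditions on the plant itself and analyzes the tracking error. Section 5 concludes, and the appendix contains the more routine proofs.

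The results go beyond \cite{W19,W24,Niu,Sabry} in the following ways. 1) The conditions are necessary as well as sufficient. 2) They cover arbitrary continuously differentiable plants and predictors, with time-varying references and finite $\alpha$. 3) For short horizons they can be checked without computing the predictor, and the threshold for $\alpha$ is sharp. 4) The error analysis concerns the actual output rather than its prediction.

\section{Problem Formulation and Earlier Results}

Consider the plant
\begin{equation}\label{plant}
\dot x=f(x,u),\qquad y=h(x),
\end{equation}
with $x\in\R^n$ and $u,y\in\R^m$, and write $z=(x,u)$. Given $T>0$, the prediction of $y(t+T)$ made at time $t$ is $v(t):=g(z(t))$. The usual choice of $g$ is the \emph{fixed-input predictor},
\begin{equation}\label{pred}
g(x,u)=h(\chi(T)),\qquad \dot\chi(\tau)=f(\chi(\tau),u),\qquad \chi(0)=x .
\end{equation}
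The general results of Section 3 require only the following.

\begin{assumption}\label{A1}
The functions $f$ and $g$ are continuously differentiable on $\R^{n+m}$.
\end{assumption}

Subscripts $x$ and $u$ denote partial Jacobians, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the supremum norm over $t\ge0$. Put $\Omega:=\{z:\det g_u(z)\ne0\}$. The reference $r$ is continuous and piecewise continuously differentiable, $r$ and $\dot r$ are bounded, and we write $w(t):=r(t+T)$. For $\alpha>0$, Ref.~\cite{W19} defines three controllers on $\Omega$:
\begin{align}
\dot u&=\alpha\, g_u^{-1}(w-g),\label{cB}\\
\dot u&=g_u^{-1}\big(\alpha(w-g)-g_xf\big),\label{cI}\\
\dot u&=g_u^{-1}\big(\alpha(w-g)+\dot w-g_xf\big).\label{cE}
\end{align}
A \emph{closed-loop trajectory} is a maximal solution in $\Omega$ of \eqref{plant} and one of these equations. Uniqueness is not needed, since all statements refer to every such solution. Every bound on a trajectory includes the assertion that it is defined for all $t\geq0$. We call $(z_0,w)$, where $z_0=z(0)$, the \emph{data} of the trajectory, and $\max\{|z_0|,\|w\|,\|\dot w\|\}$ their \emph{size}.

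\begin{definition}\label{D1}
The system is $\alpha$-stable if, for every compact $\Gamma\subset\R^{n+m}$, there exist $\bar\alpha$ and class-$\mathcal K$ functions $\beta,\gamma_1,\gamma_2$ such that
\begin{equation}\label{stab}
|z(t)|\le\beta(|z_0|)+\gamma_1(\|w\|)+\gamma_2(\|\dot w\|)
\end{equation}
for all $z_0\in\Gamma$, all references, all $\alpha\ge\bar\alpha$ and all $t\ge0$.

It is semiglobally practically $\alpha$-stable if there exist class-$\mathcal K$ functions $\beta,\gamma_1,\gamma_2$ with the following property. For all $s,\epsilon>0$ there exists $\bar\alpha$ such that \eqref{stab}, with $\epsilon$ added to its right-hand side, holds for all $\alpha\ge\bar\alpha$ and all data of size at most $s$.
\end{definition}

The first notion is Definition 4.1 of \cite{W19}, imposed on every compact $\Gamma$. Both notions entail $\Omega=\R^{n+m}$. Restricted sets of data and singular Jacobians are treated in Theorem \ref{regional}, and the variant used in \cite{W24} is treated in Remark \ref{journal}.

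For a linear plant with the predictor \eqref{pred}, the closed-loop characteristic polynomial has the form $\sum_{i=0}^m\alpha^iP_{m-i}(s)$. Let $s^nQ(s)$ be the sum of the leading terms of $P_0,\dots,P_m$. Theorem 4.5 of \cite{W19} states that the system is $\alpha$-stable if $P_0$ and $Q$ are Hurwitz, that is, have all their roots in the open left half-plane.

\section{Stability Analysis}

\subsection{The limit loop and the main results}

Setting $\alpha=\infty$ in any of the controllers formally gives the \emph{limit loop},
\begin{equation}\label{limit}
\dot x(t)=f(x(t),u(t)),\qquad g(x(t),u(t))=w(t).
\end{equation}

\begin{definition}\label{D2}
The limit loop is stable if the following two conditions hold.
\begin{itemize}
\item[(L1)] For every $x$, the map $g(x,\cdot)$ is a diffeomorphism of $\R^m$ onto $\R^m$. We denote its inverse by $\kappa(x,\cdot)$.
\item[(L2)] There exist class-$\mathcal K$ functions $\beta,\gamma_1,\gamma_2$ such that all solutions of $\dot x=f(x,u)$, $u=\kappa(x,w)$, satisfy $|z(t)|\le\beta(|x(0)|)+\gamma_1(\|w\|)+\gamma_2(\|\dot w\|)$ for all $t\ge0$.
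\end{itemize}
\end{definition}

This definition does not involve $\alpha$, and it does not ask that any solution converge.

\begin{theorem}\label{main}
Suppose that Assumption \ref{A1} holds.
\begin{itemize}
\item[(a)] With the controller \eqref{cI} or \eqref{cE}, the system is $\alpha$-stable if and only if the limit loop is stable. In that case a single estimate \eqref{stab} holds for all $z_0$ and all $\alpha>0$.
\item[(b)] With the controller \eqref{cB}, the system is semiglobally practically $\alpha$-stable if and only if the limit loop is stable. Stability of the limit loop is also necessary for $\alpha$-stability.
\item[(c)] Suppose that (L1) holds, that (L2) holds in the form $|z(t)|\le c(|x(0)|+\|w\|)$, and that $|g(z)|\le\ell|z|$ and $|(g_xf)(z)|\le\ell|z|$ for all $z$. Then the system with the controller \eqref{cB} is $\alpha$-stable. For every $\alpha>c\ell$,
\begin{equation}\label{lingain}
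|z(t)|\le\frac{c\,\big((1+\ell)|z_0|+\|w\|\big)}{1-c\ell/\alpha}.
\end{equation}
\end{itemize}
\end{theorem}

In many applications $g_u$ is singular somewhere, so we also give a regional statement. The map $\Theta(z):=(x,g(z))$ is a local diffeomorphism on $\Omega$. The \emph{limit trajectory} with data $(z_0,w)$ consists of two continuous curves in $\Omega$. The first is the \emph{jump} $p:[0,1]\to\Omega$, defined by
\begin{equation}\label{jump}
p(0)=z_0,\qquad \Theta(p(\sigma))=\big(x_0,\ (1-\sigma)g(z_0)+\sigma w(0)\big).
\end{equation}
It is the path of the Newton-Raphson flow with $x$ frozen. The second is the solution of \eqref{limit} on $[0,\infty)$ that starts at $p(1)$. Each curve is unique if it exists. Indeed, $\Theta$ is locally injective, and \eqref{limit} is locally a differential equation for $x$ whose right-hand side is continuously differentiable in $x$.

We call $(\tilde z_0,\tilde w)$ an \emph{$\epsilon$-perturbation} of $(z_0,w)$ if
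\[
|\tilde z_0-z_0|\le\epsilon,\qquad\|\tilde w-w\|\le\epsilon,\qquad\|\dot{\tilde w}\|\le\|\dot w\|+\epsilon .
\]
For a set $\mathcal D$ of data, $\mathcal D^\epsilon$ denotes the set of $\epsilon$-perturbations of its elements.

\begin{theorem}\label{regional}
Suppose that Assumption \ref{A1} holds, and let $\mathcal D$ be a set of data on which $\|\dot w\|$ is bounded. For each of the three controllers the following are equivalent.
\begin{itemize}
\item[(i)] There exist $\epsilon>0$, $\bar\alpha$ and a compact $K\subset\Omega$ such that all closed-loop trajectories with data in $\mathcal D^\epsilon$ and $\alpha\ge\bar\alpha$ remain in $K$.
\item[(ii)] There exist $\epsilon>0$ and a compact $K\subset\Omega$ such that all limit trajectories with data in $\mathcal D^\epsilon$ exist and remain in $K$.
\end{itemize}
When they hold, $\limsup_{t\to\infty}|v(t)-w(t)|=O(1/\alpha)$ uniformly over $\mathcal D$.
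\end{theorem}

The proofs rest on two arguments. First, closed-loop trajectories converge, after a change of time, to limit trajectories. This gives necessity. Second, after a short transient a closed-loop trajectory coincides with the limit trajectory of slightly perturbed data. This gives sufficiency.

\subsection{Proofs of the theorems}

Along a closed-loop trajectory,
\begin{equation}\label{vdot}
\dot v=\alpha(w-v)+\iota\dot w+d(z).
\end{equation}
Here $d=g_xf$ for \eqref{cB} and $d=0$ otherwise, while $\iota=1$ for \eqref{cE} and $\iota=0$ otherwise. Hence $E:=v-w$ satisfies
\begin{equation}\label{Eint}
E(t)=e^{-\alpha t}E(0)+\int_0^te^{-\alpha(t-s)}\big(d(z(s))-(1-\iota)\dot w(s)\big)\,ds .
\end{equation}
Also $\dot u=g_u^{-1}(\dot v-g_xf)$. Therefore, as long as $z$ remains in a compact subset of $\Omega$,
\begin{equation}\label{basic}
|E(t)-e^{-\alpha t}E(0)|\le C/\alpha,\qquad |\dot z(t)|\le C(1+\alpha e^{-\alpha t}),
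\end{equation}
where $C$ depends only on that set and on bounds for $\|\dot w\|$ and $|E(0)|$.

\begin{lemma}\label{tube}
For every compact $K\subset\Omega$ there exist $\delta_0,C_0>0$ such that the closed $\delta_0$-neighborhood of $K$ lies in $\Omega$, and
\begin{equation}\label{inj}
|z-\tilde z|\le C_0|\Theta(z)-\Theta(\tilde z)|\qquad\text{whenever } z\in K,\ |z-\tilde z|\le\delta_0 .
\end{equation}
Moreover, let $p,\tilde p$ be continuous curves on an interval $[0,b]$, with $p$ in $K$, $|p(0)-\tilde p(0)|<\delta_0$, and $C_0|\Theta(p)-\Theta(\tilde p)|<\delta_0$ throughout. Then $|p-\tilde p|\le C_0|\Theta(p)-\Theta(\tilde p)|$ throughout.
\end{lemma}

The proof is in the appendix.

\begin{lemma}\label{nec}
Fix data $(z_0,w)$ and a compact $K\subset\Omega$. If there are closed-loop trajectories $z_j$ with these data and with speeds $\alpha_j\to\infty$ that remain in $K$, then the limit trajectory exists and remains in $K$.
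\end{lemma}

\begin{proof}
Let $s_j(t):=t+1-e^{-\alpha_jt}$, and let $t_j$ be the inverse function. By \eqref{basic}, $|\dot z_j|\le C\dot s_j$, so the curves $z_j\circ t_j$ are $C$-Lipschitz on $[0,\infty)$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a continuous curve $\pi$ in $K$ with $\pi(0)=z_0$.

We have $t_j(s)\to(s-1)^+$, and thus $e^{-\alpha_jt_j(s)}=1-s+t_j(s)\to(1-s)^+$. By \eqref{basic},
\[
g(\pi(s))=w\big((s-1)^+\big)+(1-s)^+E(0).
\]
For $s\le1$ the $x$-component of $\pi(s)$ equals $x_0$, because $|x_j(t)-x_0|\le Ct$. Hence $\pi|_{[0,1]}$ is the jump. For $t>0$ we have $s_j(t)\to1+t$, so $z_j(t)\to\pi(1+t)$. Dominated convergence in $x_j(t)=x_0+\int_0^tf(z_j)$ shows that $t\mapsto\pi(1+t)$ solves \eqref{limit}.
\end{proof}

\begin{lemma}\label{suf}
For every compact $K\subset\Omega$ and all $L,\epsilon>0$ there exists $\bar\alpha$ with the following property. Suppose that $\|\dot w\|\le L$, and that the limit trajectories of all $\epsilon$-perturbations of $(z_0,w)$ exist and remain in $K$. Then every closed-loop trajectory with data $(z_0,w)$ and $\alpha\ge\bar\alpha$ remains within distance $\epsilon$ of $K$ for all $t\ge0$.
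\end{lemma}

\begin{proof}
We may assume that $\epsilon\le\delta_0$. Then the closed $\epsilon$-neighborhood $K'$ of $K$ is a compact subset of $\Omega$. Suppose that $z(t)\in K'$ on $[0,t^*]$. It suffices to show that $\operatorname{dist}(z(t^*),K)<\epsilon$, since then $z$ can never leave $K'$.

Below, the constants $C$ and the terms $o(1)$, as $\alpha\to\infty$, depend only on $K$, $L$ and $\epsilon$. Let $p$ be the jump of $(z_0,w)$. It lies in $K$, so $|E(0)|=|g(p(0))-g(p(1))|\le C$, and \eqref{basic} applies. By \eqref{jump}, $|p'|\le C$. Put $t_\alpha:=\alpha^{-1/2}$.

\emph{Step 1: the transient.} We have $\Theta(p(1-e^{-\alpha t}))=(x_0,\,w(0)+e^{-\alpha t}E(0))$. For $t\le\min\{t_\alpha,t^*\}$ this differs from $\Theta(z(t))$ by at most $C(t_\alpha+1/\alpha)$. Lemma \ref{tube} gives $|z(t)-p(1-e^{-\alpha t})|=o(1)$. This settles the case $t^*\le t_\alpha$. From now on $t^*>t_\alpha$, and then
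\begin{equation}\label{land}
|z(t_\alpha)-p(1)|=o(1).
\end{equation}

\emph{Step 2: the prediction after the transient.} We claim that on $[t_\alpha,t^*]$,
\begin{equation}\label{vclose}
|v-w|=o(1),\qquad|\dot v|\le\|\dot w\|+o(1).
\end{equation}
The first estimate follows from \eqref{basic}. For the second, \eqref{vdot} and \eqref{Eint} give
\begin{align*}
\dot v(t)={}&-\alpha e^{-\alpha t}E(0)+\Big[\iota\dot w(t)+(1-\iota)\int_0^t\alpha e^{-\alpha(t-s)}\dot w(s)\,ds\Big]\\
&+\Big[d(z(t))-\int_0^t\alpha e^{-\alpha(t-s)}d(z(s))\,ds\Big].
\end{align*}
The first term is $o(1)$, and the first bracket has norm at most $\|\dot w\|$. The kernel has mass $1-o(1)$ on $[t-t_\alpha/2,t]$. On that interval $|\dot z|\le C$ by \eqref{basic}, so $|z(s)-z(t)|\le Ct_\alpha$. Since $d$ is bounded and uniformly continuous on $K'$, the second bracket is $o(1)$.

\emph{Step 3: identification with a limit trajectory.} Define $\tilde z_0:=(x(t_\alpha),u_0)$ and
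\[
\tilde w(t):=\begin{cases}v(t_\alpha+t),& t\le t^*-t_\alpha,\\ w(t_\alpha+t)+E(t^*),& t>t^*-t_\alpha.\end{cases}
\]
By \eqref{vclose}, $(\tilde z_0,\tilde w)$ is an $o(1)$-perturbation of $(z_0,w)$. For large $\alpha$ its limit trajectory therefore exists and remains in $K$. Let $\tilde p$ be its jump. By \eqref{jump} and Lemma \ref{tube}, $|\tilde p(1)-p(1)|=o(1)$, and then $|\tilde p(1)-z(t_\alpha)|=o(1)$ by \eqref{land}. Both $\tilde p(1)$ and $z(t_\alpha)$ are mapped by $\Theta$ to $(x(t_\alpha),v(t_\alpha))$, so they coincide by \eqref{inj}.

On $[0,t^*-t_\alpha]$ the curve $t\mapsto z(t_\alpha+t)$ solves \eqref{limit} with the input $\tilde w$, and it starts at $\tilde p(1)$. By uniqueness it is part of the limit trajectory of $(\tilde z_0,\tilde w)$. Hence $z(t^*)\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regional}]
Lemma \ref{nec} shows that (i) implies (ii). Conversely, assume (ii), with $\epsilon\le\delta_0$ without loss of generality. Every $\epsilon/2$-perturbation of an element of $\mathcal D^{\epsilon/2}$ lies in $\mathcal D^\epsilon$, so Lemma \ref{suf} gives (i) on $\mathcal D^{\epsilon/2}$. The last assertion follows from \eqref{basic}.
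\end{proof}

Let $M_\alpha(s)$ be the supremum of $|z(t)|$ over all $t\ge0$ and all closed-loop trajectories with data of size at most $s$. Define $M_\infty(s)$ in the same way from the limit trajectories, jumps included. The value is $\infty$ if some trajectory does not exist for all times. These functions are nondecreasing. Recall that a nondecreasing function $M\geq0$ on $[0,\infty)$ is dominated by a class-$\mathcal K$ function if and only if it is finite and $M(0+)=0$.

\begin{lemma}\label{had}
If the jump exists for all data, then (L1) holds. The limit loop is stable if and only if $M_\infty$ is finite and $M_\infty(0+)=0$.
\end{lemma}

The first assertion is the classical path-lifting criterion for global invertibility \cite{Plastock}. A short proof is in the appendix.

\begin{proof}[Proof of Theorem \ref{main}]
Each of the properties in question implies that $\Omega=\R^{n+m}$. Lemmas \ref{nec} and \ref{suf}, applied to closed balls, then give
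\begin{equation}\label{sandwich}
M_\infty(s)\le\liminf_{\alpha\to\infty}M_\alpha(s)\le\limsup_{\alpha\to\infty}M_\alpha(s)\le M_\infty(s+).
\end{equation}
Under either notion in Definition \ref{D1}, $\limsup_\alpha M_\alpha(s)$ is finite and tends to $0$ with $s$. By \eqref{sandwich} and Lemma \ref{had} the limit loop is stable. This proves all the claims of necessity.

Now let the limit loop be stable, and choose a class-$\mathcal K$ function $\gamma\ge M_\infty$. By \eqref{sandwich}, $\limsup_\alpha M_\alpha(s)\le\gamma(s)$ for every $s$.

(b) Given $s$ and $\epsilon$, choose $0=s_0<\dots<s_J=s$ with $\gamma(s_j)-\gamma(s_{j-1})\le\epsilon/2$. For large $\alpha$ we have $M_\alpha(s_j)\le\gamma(s_j)+\epsilon/2$ for all $j$. By monotonicity, $M_\alpha\le\gamma+\epsilon$ on $[0,s]$. This is the required estimate with $\beta=\gamma_1=\gamma_2=\gamma$.

(a) Here $d=0$, so \eqref{vdot} determines $v$ on $[0,\infty)$, and
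\[
\|v\|\le\|w\|+|E(0)|,\qquad\|\dot v\|\le\|\dot w\|+\alpha|E(0)|.
\]
For data of size at most $s$ we have $|E(0)|\le k(s):=s+\max_{|z|\le s}|g(z)|$. Also $k(0+)=0$, because (L2) forces $g(0)=0$. The closed-loop trajectory solves \eqref{limit} with the input $v$, whence $M_\alpha(s)\le\gamma(s+(1+\alpha)k(s))$.

Given $s_1>0$, choose $\alpha_1$ such that $M_\alpha(s_1)\le\gamma(s_1)+s_1$ for $\alpha\ge\alpha_1$. Then for $s\le s_1$,
\[
\sup_{\alpha>0}M_\alpha(s)\le\max\big\{\gamma(s_1)+s_1,\ \gamma\big(s+(1+\alpha_1)k(s)\big)\big\}.
\]
Hence $\sup_\alpha M_\alpha$ is finite. Letting first $s\to0$ and then $s_1\to0$ shows that it vanishes at $0+$. It is therefore dominated by a class-$\mathcal K$ function.

(c) Let $Z:=\max_{[0,t]}|z|$. By \eqref{vdot}, $|v|\le\ell|z_0|+\|w\|+\ell Z/\alpha$ on $[0,t]$. On this interval $z$ solves \eqref{limit} with the input $v$, which we continue as a constant after $t$. Therefore $Z\le c((1+\ell)|z_0|+\|w\|)+c\ell Z/\alpha$. This gives \eqref{lingain} and excludes finite escape.
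\end{proof}

\begin{remark}\label{journal}
The definition in \cite{W24} concerns the controller \eqref{cB}. It restricts the references to a given open subset of $L^\infty$, omits $\gamma_2$, and does not require the bound to vanish at the origin. A bound of this kind holds on all bounded sets of initial states and references if and only if (L1) holds and the solutions of the limit loop satisfy $\|z\|\le M(s)<\infty$ whenever $|x(0)|,\|w\|\le s$.

Necessity follows from Lemmas \ref{nec} and \ref{had}. For sufficiency, let $|z_0|,\|w\|\le s$, and put $s':=1+\max\{s,\max_{|z|\le s}|g|\}$ and $D:=\max_{|z|\le M(s')}|g_xf|$. As long as $|v|\le s'$ we have $|z|\le M(s')$, and hence $|v|\le s'-1+D/\alpha$. Thus $\|z\|\le M(s')$ for every $\alpha>D$.
\end{remark}

\subsection{Linear systems}

Let $\dot x=Ax+Bu$ and $y=Cx$, with the predictor \eqref{pred}. Then $g=Ce^{AT}x+Gu$, where $G:=C\int_0^Te^{A\tau}d\tau\,B$ is assumed to be nonsingular. The limit loop is
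\[
\dot x=Fx+BG^{-1}w,\qquad F:=A-BG^{-1}Ce^{AT}.
\]
The controllable subspace $\mathcal C$ of $(A,B)$ is also that of $(F,BG^{-1})$.

\begin{corollary}\label{linear}
With any of the three controllers, the linear system is $\alpha$-stable if and only if $e^{Ft}$ is bounded on $t\ge0$ and the restriction of $F$ to $\mathcal C$ is Hurwitz. Furthermore, $P_0(s)=\det(sI-F)$ and $Q(s)=(s+1)^m$.
\end{corollary}

The proof is in the appendix. Thus the hypothesis on $Q$ in \cite[Theorem 4.5]{W19} always holds, as was noted for chains of integrators in \cite{Sabry}. For stabilizable plants the hypothesis on $P_0$ is necessary, the case of imaginary roots included.

\subsection{Sharpness of Theorem \ref{main}(b)}

Both examples below use the controller \eqref{cB} and the predictor \eqref{pred}. Both have a stable limit loop and fail to be $\alpha$-stable.

\medskip\noindent\emph{Example 1: $\bar\alpha$ must depend on the size of the data.}
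Let $\dot x=x+u$, $y=\sinh x$ and $T=\ln2$. Then $g=\sinh b$ with $b:=2x+u$. The limit loop is $\dot x=-x+\operatorname{arsinh}w$, which is stable. Fix any $\alpha>0$, and take $z_0=0$ and $w\equiv w_0>\sinh2\alpha$. With $\sigma:=x+u$,
\[
\dot u=\alpha\,\frac{w_0-\sinh b}{\cosh b}>-\alpha,\qquad\dot\sigma=\sigma+\dot u,\qquad\dot b=2\sigma+\dot u .
\]
As long as $\sinh b<w_0$ we have $\dot u>0$, so $\sigma$ is positive and increasing for $t>0$, and $\dot\sigma\ge\dot b/2$. Therefore $b$ reaches $\operatorname{arsinh}w_0$ in finite time, and at that time $\sigma\ge b/2>\alpha$. Since $\dot\sigma\ge\sigma-\alpha$, the trajectory is unbounded.

\medskip\noindent\emph{Example 2: the offset $\epsilon$ is needed.}
Let $\dot x_1=x_2$, $\dot x_2=-2x_1-2x_2+u$ and $T=2\pi$. With $\nu:=e^{-2\pi}$ we have $\chi(T)=\nu x+(1-\nu)(u/2,0)$. Put $\psi(s):=s^3/(1+s^2)$ and
\[
h(x):=\frac{2x_1}{1-\nu}-\frac{2x_2}{\nu}+\psi\Big(\frac{x_2}{\nu}\Big).
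\]
Then $g=u+kx_1-2x_2+\psi(x_2)$ with $k:=2\nu/(1-\nu)$, and the limit loop is
\[
\ddot x_1+\psi(\dot x_1)+(2+k)x_1=w .
\]
Since $\psi(s)-s$ is bounded, the solutions are uniformly bounded for bounded data. For $w=0$ the origin is asymptotically stable by LaSalle's principle. An asymptotically stable equilibrium of a smooth autonomous system is stable under small persistent perturbations \cite[Ch.~9]{Khalil}, so small data give small solutions. Hence the limit loop is stable. However, the linearized closed loop has the characteristic polynomial $s^3+(2+\alpha)s^2+2s+\alpha(2+k)$. It has roots in the open right half-plane for every $\alpha>4/k$, so the origin is unstable for all such $\alpha$.

\section{Short Horizons and Tracking Error}

The predictor \eqref{pred} rarely has a closed form, so it is desirable to have conditions on the plant alone. Throughout this section the predictor is \eqref{pred}, the controller is \eqref{cB}, and $T\le1$.

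\begin{assumption}\label{A2}
The state is $x=(\xi,\eta)$, where $\xi=(y_i^{(k)}:1\le i\le m,\ 0\le k<\rho_i)$ with $\rho_i\geq1$, and
\[
y_i^{(\rho_i)}=a_i(x,u),\qquad\dot\eta=q(x,u).
\]
The functions $a$ and $q$ vanish at the origin and have bounded continuous first derivatives. The row $\partial a_i/\partial u$ takes its values in a compact convex set $\mathcal B_i$, and every matrix with rows $b_i\in\mathcal B_i$, $i=1,\dots,m$, is nonsingular.
\end{assumption}

For $m=1$ the last requirement says that $|a_u|$ is bounded away from zero. The plant need not be flat or affine in $u$. Put $\rho:=\max_i\rho_i$ and $Y:=(\xi,a(z))=(y_i^{(k)}:0\le k\le\rho_i)$. The difference $a(x,u)-a(x,\tilde u)$ equals $\bar B(u-\tilde u)$ for a matrix $\bar B$ with rows in the sets $\mathcal B_i$. Hence
\begin{equation}\label{zY}
|z-\tilde z|\le C(|\eta-\tilde\eta|+|Y-\tilde Y|),\qquad\text{and in particular}\qquad|z|\le C(|\eta|+|Y|).
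\end{equation}

We call the plant \emph{minimum phase} if there exists $c$ such that all its trajectories with continuous inputs satisfy
\begin{equation}\label{mp}
|\eta(t)|\le c\Big(|\eta(0)|+\max_{[0,t]}|Y|\Big).
\end{equation}
This is a finite-gain version, without decay, of the notion in \cite{LMS}. It holds if $\eta$ is absent, and for linear plants with Hurwitz zero dynamics.

A reference is \emph{smooth} if $r_i\in C^{\rho_i}$ and $R:=(r_i^{(k)}:0\le k\le\rho_i)$ is bounded. Its initial mismatch is
\[
\Delta_T:=\sum_i\sum_{k<\rho_i}T^{k-\rho_i}\big|y_i^{(k)}(0)-r_i^{(k)}(0)\big|,
\]
which is the scale of the initial peak in $u$. Finally, let
\[
c_1:=0,\qquad c_2:=1,\qquad c_3:=3,\qquad c_4:=3+2\sqrt3 .
\]

\begin{theorem}\label{short}
Under Assumption \ref{A2} the following are equivalent.
\begin{itemize}
\item[(i)] The plant is minimum phase and $\rho\le4$.
\item[(ii)] There exist $\lambda_0,T_0,C>0$ such that, for all $T\le T_0$, all $\alpha\ge\lambda_0/T$, all $z_0$ and all smooth references,
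\[
\|z\|\le C\big(|z_0|+\|R\|+\Delta_T\big).
\]
\end{itemize}
If (i) holds, then (ii) holds with any $\lambda_0>c_\rho$, and for all sufficiently small $T$ the system is $\alpha$-stable with $\bar\alpha=\lambda_0/T$. This threshold is sharp: if $0<\lambda<c_\rho$, $\alpha=\lambda/T$ and $r=0$, then the origin is unstable for all sufficiently small $T$. If $\rho\ge5$, then for all sufficiently small $T$ the system is not $\alpha$-stable.
\end{theorem}

The bound four is known for chains of integrators \cite{Niu,Sabry}, and a similar restriction occurs in Taylor-series predictive control \cite{Chen}. The proof shows that, on the time scale $T$, the nonlinear closed loop is a small perturbation of such chains. The relevant polynomials, which also appear in \cite{Sabry}, are
\[
S_j(s):=\sum_{k=0}^j\frac{s^k}{k!},\qquad p_{j,\lambda}(s):=s^{j+1}+\lambda\,j!\,S_j(s).
\]

\begin{lemma}\label{poly}
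The polynomial $S_j$ is Hurwitz for $1\le j\le4$, and it has a root in the open right half-plane for $j\ge5$. For $1\le j\le4$, $p_{j,\lambda}$ is Hurwitz if $\lambda>c_j$, and it has a root in the open right half-plane if $0<\lambda<c_j$.
\end{lemma}

This is a Routh-Hurwitz computation, carried out in the appendix. In what follows, constants are independent of $T$ and $\alpha$ unless indicated otherwise.

\begin{lemma}\label{taylor}
For all sufficiently small $T$ the Jacobian $g_u$ is nonsingular everywhere, and
\[
g_i=\sum_{k=0}^{\rho_i}\frac{T^k}{k!}y_i^{(k)}+O(T^{\rho_i+1}|z|),\qquad
(g_xf)_i=\sum_{k=1}^{\rho_i}\frac{T^{k-1}}{(k-1)!}y_i^{(k)}+O(T^{\rho_i}|z|).
\]
\end{lemma}

\begin{proof}
By Gronwall's inequality, $\chi(\tau)-x=O(\tau|z|)$ and $\partial\chi(\tau)/\partial u=O(\tau)$. Taylor's formula gives
\begin{equation}\label{tint}
g_i=\sum_{k<\rho_i}\frac{T^k}{k!}y_i^{(k)}+\int_0^T\frac{(T-\tau)^{\rho_i-1}}{(\rho_i-1)!}\,a_i(\chi(\tau),u)\,d\tau,
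\end{equation}
and $a_i(\chi(\tau),u)=y_i^{(\rho_i)}+O(\tau|z|)$. This proves the first expansion. The flow property of $\chi$ implies that $g_xf=\partial g/\partial T$, so the second follows by differentiating \eqref{tint} in $T$. Differentiating in $u$ shows that row $i$ of $g_u$ is $\frac{T^{\rho_i}}{\rho_i!}(b_i+O(T))$, where $b_i\in\mathcal B_i$ by convexity. By compactness of the sets $\mathcal B_i$, $g_u$ is nonsingular for small $T$.
\end{proof}

We next scale the variables. For a smooth reference, define
\begin{equation}\label{scale}
\zeta_{ik}:=T^{k-\rho_i}\big(y_i^{(k)}-r_i^{(k)}\big)\quad(0\le k\le\rho_i),\qquad\theta_i:=T^{-\rho_i}(v_i-w_i),
\end{equation}
and let $N$ be the supremum of $|r_i^{(\rho_i)}(t)-r_i^{(\rho_i)}(t')|$ over $i$ and $|t-t'|\le T$. Put $\lambda:=\alpha T$. By \eqref{vdot}, Lemma \ref{taylor}, and the Taylor expansions of $r(t+T)$ and $\dot r(t+T)$,
\begin{equation}\label{scaled}
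\begin{gathered}
T\dot\zeta_{ik}=\zeta_{i,k+1}\quad(k<\rho_i),\qquad
\theta_i=\sum_{k=0}^{\rho_i}\frac{\zeta_{ik}}{k!}+\delta_i,\\
T\dot\theta_i=-\lambda\theta_i+\sum_{k=1}^{\rho_i}\frac{\zeta_{ik}}{(k-1)!}+\delta_i',
\qquad|\delta_i|+|\delta'_i|\le C(T|z|+N).
\end{gathered}
\end{equation}

For a general reference we modify the definitions. In \eqref{scale} we replace $r$ by $0$ and $w$ by the solution $\hat w$ of $\dot{\hat w}=\alpha(w-\hat w)$, $\hat w(0)=0$. Since $\|\hat w\|\le\|w\|$, \eqref{scaled} holds again, now with $N:=T^{-\rho}\|w\|$. In this case $R$ is to be read as $0$ below.

Let $\zeta:=(\zeta_{ik}:k<\rho_i)$ and $W:=(\zeta,\theta)$. Eliminating $\zeta_{i\rho_i}$ by the algebraic equation in \eqref{scaled}, we obtain
\begin{equation}\label{Weq}
T\dot W=H_\lambda W+\Xi,\qquad|\Xi|\le C(T|z|+N),\qquad
H_\lambda=\begin{pmatrix}H_\infty&*\\ *&-\lambda I+*\end{pmatrix},
\end{equation}
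where the starred blocks do not depend on $\lambda$ or $T$. We also obtain
\begin{equation}\label{YR}
|Y-R|\le C(|W|+T|z|+N).
\end{equation}
The matrix $H_\infty$ is the direct sum of the companion matrices of $\rho_i!S_{\rho_i}$. When $\delta=\delta'=0$, \eqref{scaled} says that $p_{\rho_i,\lambda}(T\frac{d}{dt})\zeta_{i0}=0$, because $S_j'=S_j-s^j/j!$. Hence the characteristic polynomial of $H_\lambda$ is $\prod_ip_{\rho_i,\lambda}$.

\begin{lemma}\label{unif}
If $\rho\le4$ and $\lambda_0>c_\rho$, then there exist $C,\mu>0$ such that $|e^{H_\lambda\tau}|\le Ce^{-\mu\tau}$ for all $\lambda\ge\lambda_0$ and $\tau\ge0$. Consequently,
\begin{equation}\label{West}
|W(t)|\le C\Big(e^{-\mu t/T}|W(0)|+T\max_{[0,t]}|z|+N\Big).
\end{equation}
\end{lemma}

\begin{lemma}\label{inst}
Let $r=0$. If $H_\lambda$ has an eigenvalue in the open right half-plane, then the origin of the closed loop with $\alpha=\lambda/T$ is unstable for all sufficiently small $T$. If $H_\infty$ has such an eigenvalue, then the origin of the limit loop is unstable for all sufficiently small $T$.
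\end{lemma}

Both lemmas are proved in the appendix.

\begin{proof}[Proof of Theorem \ref{short}]
Assume (i), and fix $\lambda_0>c_\rho$. Let $Z:=\max_{[0,t]}|z|$. Combining \eqref{zY}, \eqref{mp}, \eqref{YR} and \eqref{West} gives
\[
Z\le C\big(|z_0|+\|R\|+|W(0)|+N+TZ\big).
\]
For small $T$ the last term can be absorbed into the left-hand side. The trajectory then exists for all times, and
\begin{equation}\label{Zest}
\|z\|\le C\big(|z_0|+\|R\|+|W(0)|+N\big).
\end{equation}
For a smooth reference, $N\le2\|R\|$, and \eqref{scaled} gives
\begin{equation}\label{W0}
|W(0)|\le C\big(\Delta_T+|Y(0)-R(0)|+T|z_0|+N\big).
\end{equation}
This proves (ii). For a general reference, $|W(0)|\le CT^{-\rho}|z_0|$, so \eqref{Zest} gives $\|z\|\le CT^{-\rho}(|z_0|+\|w\|)$ for all $\alpha\ge\lambda_0/T$. This is $\alpha$-stability.

The sharpness of $c_\rho$ follows from Lemmas \ref{poly} and \ref{inst}. If $\rho\ge5$, the same lemmas show that the limit loop is unstable for small $T$, and Theorem \ref{main}(b) excludes $\alpha$-stability.

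It remains to prove that (ii) implies (i). With $r=0$, (ii) shows that the origin is Lyapunov stable whenever $T\le T_0$ and $\lambda\ge\lambda_0$. Suppose that $\rho\ge5$. Since $p_{\rho,\lambda}/\lambda\to\rho!S_\rho$ as $\lambda\to\infty$, the polynomial $p_{\rho,\lambda}$ has a root in the open right half-plane for large $\lambda$. This contradicts Lemma \ref{inst}. Hence $\rho\le4$.

Now let $z$ be any plant trajectory on $[0,t_1]$ with a continuous input. Set $r=y$ on $[0,t_1]$. Continue $r_i$ beyond $t_1$ by its Taylor polynomial of degree $\rho_i$, multiplied by a fixed smooth cutoff function. Then $\|R\|\le C\max_{[0,t_1]}|Y|$, and $N\to0$ as $T\to0$ by uniform continuity.

Fix $\lambda>\max\{\lambda_0,c_\rho\}$. Let $z_T$ be a closed-loop trajectory with this reference, the initial state $z(0)$, and $\alpha=\lambda/T$. Here $\Delta_T=0$ and $Y_T(0)=R(0)$, so (ii) and \eqref{zY} give
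\[
\|z_T\|\le C\Big(|\eta(0)|+\max_{[0,t_1]}|Y|\Big).
\]
The estimates \eqref{YR}, \eqref{West} and \eqref{W0} do not use \eqref{mp}. They show that $Y_T\to Y$ uniformly on $[0,t_1]$ as $T\to0$. By \eqref{zY}, $|\dot\eta_T-\dot\eta|\le C(|\eta_T-\eta|+|Y_T-Y|)$, so $\eta_T(t_1)\to\eta(t_1)$ by Gronwall's inequality. Passing to the limit in the last display yields \eqref{mp}.
\end{proof}

We turn to the true tracking error $y-r$.

\begin{proposition}\label{error}
Suppose that Assumption \ref{A2} and condition (i) of Theorem \ref{short} hold, that $a\in C^2$, and that $r_i$ has $\rho_i+2$ bounded continuous derivatives. Fix $\lambda_0>c_\rho$ and $M>0$. There exist $T_0$ and $C$ such that, for $T\le T_0$ and $\alpha\ge\lambda_0/T$, every closed-loop trajectory with $\limsup_{t\to\infty}|z(t)|\le M$ satisfies
\begin{equation}\label{errexp}
\limsup_{t\to\infty}\Big|y_i(t)-r_i(t)-\frac{T^{\rho_i+1}}{\rho_i!}\Big(\frac1{\alpha T}-\frac1{\rho_i+1}\Big)\phi_i(t)\Big|\le CT^{\rho_i+2},
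\end{equation}
where $\phi_i(t):=(a_xf)_i(z(t))-r_i^{(\rho_i+1)}(t)$.
\end{proposition}

\begin{proof}
All estimates refer to sufficiently large $t$, where $|z|\le M+1$. We have $a(\chi(\tau),u)=a(z)+\tau(a_xf)(z)+O(\tau^2)$. Carrying one more term in \eqref{tint}, in its $T$-derivative, and in the expansions of $r$ and $\dot r$ gives
\begin{equation}\label{d2}
\delta_i=\frac{T\phi_i}{(\rho_i+1)!}+O(T^2),\qquad\delta_i'=\frac{T\phi_i}{\rho_i!}+O(T^2).
\end{equation}
Since $N=O(T)$, \eqref{YR} and \eqref{West}, restarted at a late time, show that $Y=R+O(T)$. As $\dot\eta$ and $\dot R$ are bounded, \eqref{zY} implies $|z(t)-z(t')|\le C(|t-t'|+T)$. The same estimate then holds for $\phi$. Therefore the average $\bar\phi(t):=T^{-1}\int_t^{t+T}\phi$ satisfies $\bar\phi-\phi=O(T)$ and $\dot{\bar\phi}=O(1)$.

Define $W^*$ by
\[
\theta_i^*:=\frac{T\bar\phi_i}{\lambda\,\rho_i!},\qquad\zeta_{i0}^*:=\theta_i^*-\frac{T\bar\phi_i}{(\rho_i+1)!},\qquad\zeta_{ik}^*:=0\quad(k\ge1).
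\]
This is the equilibrium of \eqref{scaled} when $\delta$ and $\delta'$ are frozen at the leading terms of \eqref{d2}, with $\bar\phi$ in place of $\phi$. Hence $H_\lambda W^*+\Xi=O(T^2)$. Also $T\dot W^*=O(T^2)$. By Lemma \ref{unif}, $\limsup_t|W-W^*|=O(T^2)$. Since $y_i-r_i=T^{\rho_i}\zeta_{i0}$, this gives \eqref{errexp}.
\end{proof}

\begin{remark}
By Theorem \ref{short}(ii), a bound $M$ independent of $T$ is available whenever $z_0$ and $\Delta_T$ are bounded. It is available for all initial states if $\limsup|\eta|\le c\limsup|Y|$ along bounded plant trajectories, and in particular if $\eta$ is absent. Indeed, \eqref{zY}, \eqref{YR} and \eqref{West} then give $\limsup|z|\le C(\|R\|+T\limsup|z|)$.
\end{remark}

By \eqref{errexp} the error is $O(T^{\rho_i+1})$. For a chain of integrators $\phi_i=-r_i^{(\rho_i+1)}$, so this order is attained. The leading term vanishes at the finite speed
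\[
\alpha=(\rho_i+1)/T,
\]
where the lag of the controller cancels the prediction error. If all the relative degrees equal $\rho$, this speed exceeds the threshold $c_\rho/T$ precisely when $\rho\le3$. It then yields an error $O(T^{\rho+2})$, one order better than $\alpha\to\infty$.

\medskip\noindent\emph{Example 3.}
The inverted pendulum of \cite[Section 5.1]{W19} has the form $\ddot y=a_0(y,\dot y)+b(y)u$, with smooth coefficients, $a_0(0,0)=0$, and $b>0$ for $|y|<\pi/2$. Let $r$ have four bounded continuous derivatives and $\|r\|<\pi/2$. Replace the right-hand side by
\[
\omega(x)a_0(x)+b(0)u+\omega(x)\big(b(y)-b(0)\big)\operatorname{sat}(u).
\]
Here $\omega$ is a smooth cutoff function with values in $[0,1]$ and compact support in $\{|y|<\pi/2\}$, equal to $1$ near the closure of the range of $(r,\dot r)$. The function $\operatorname{sat}$ is smooth and bounded, has slope in $[0,1]$, and equals the identity on a sufficiently large interval. The modified plant satisfies Assumption \ref{A2} with $\rho=2$ and no $\eta$.

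Fix $\lambda_0>1$ and let $\alpha\ge\lambda_0/T$. If $T$ and $\Delta_T+|Y(0)-R(0)|$ are small, then $\|Y-R\|$ is small by Theorem \ref{short}(ii), \eqref{YR}, \eqref{West} and \eqref{W0}. The trajectory and its predictions then stay in the region where the plant is unchanged. Thus the pendulum itself tracks $r$ with an asymptotic error $O(T^3)$, and with an error $O(T^4)$ if $\alpha=3/T$.

\section{Conclusions}

This paper reduces the $\alpha$-stability of Newton-Raphson tracking control to the stability of a loop that does not contain $\alpha$. The reduction is an exact equivalence for the controllers \eqref{cI} and \eqref{cE}, and for all three controllers in the linear case. For the controller \eqref{cB} the exact equivalence is false in general, and it holds in the semiglobal practical sense. For short horizons, stability uniform in $T$ is decided by the relative degrees and the zero dynamics.

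Some questions remain open. Theorem \ref{short} does not cover the borderline speed $\alpha=c_\rho/T$. It also uses global Lipschitz bounds, and the localization in Example 3 removes them only on a set of initial states that shrinks with $T$. For longer horizons the results of Section 3 apply, but the stability of the limit loop has to be verified for the plant at hand.

\section{Appendix}

\noindent\emph{Proof of Lemma \ref{tube}.}
Choose $C_0$ with $|D\Theta(z)^{-1}|\le C_0/2$ on $K$. Choose $\delta_0$ such that $\tilde z\in\Omega$ and $|D\Theta(\tilde z)-D\Theta(z)|\le1/C_0$ whenever $z\in K$ and $|z-\tilde z|\le\delta_0$. Integrating $D\Theta$ along the segment from $z$ to $\tilde z$ gives \eqref{inj}. For the two curves, \eqref{inj} shows that $|p-\tilde p|$ never equals $\delta_0$. By continuity it stays below $\delta_0$, so \eqref{inj} applies throughout.\hfill$\Box$

\medskip\noindent\emph{Proof of Lemma \ref{had}.}
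If all jumps exist, then $\Omega=\R^{n+m}$. Fix $x$ and $w_0$, and consider the endpoint of the jump from $(x,u_0)$ with $w(0)=w_0$. By Lemma \ref{tube} it depends continuously on $u_0$. Its $u$-component lies in the discrete set of roots of $g(x,\cdot)=w_0$, so it is constant on the connected space $\R^m$. If $u_0$ is itself a root, then the jump is constant. Hence there is exactly one root, and (L1) follows.

If $M_\infty$ is finite and $M_\infty(0+)=0$, then (L1) holds, and (L2) follows by taking $z_0=(x(0),0)$. Conversely, assume (L1) and (L2). Then $\kappa$ is continuous, $\kappa(0,0)=0$ and $g(0)=0$. The jumps $\big(x_0,\kappa(x_0,(1-\sigma)g(z_0)+\sigma w(0))\big)$ are therefore uniformly bounded for bounded data and small for small data. By (L2), the same is true of the rest of the limit trajectories.\hfill$\Box$

\medskip\noindent\emph{Proof of Corollary \ref{linear}.}
Under the two conditions, $e^{Ft}$ is bounded and $e^{Ft}B$ decays exponentially. Hence (L2) holds with linear gains, and parts (a) and (c) of Theorem \ref{main} apply.

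Conversely, $\alpha$-stability implies (L2). Taking $w=0$ shows that $e^{Ft}$ is bounded. If $F|_{\mathcal C}$ is not Hurwitz, it therefore has an eigenvalue $\mathrm i\omega$ with $\omega$ real. Let $l$ be a corresponding left eigenvector, chosen real if $\omega=0$. By controllability, $b^\top:=lBG^{-1}\ne0$. Take $x(0)=0$ and $w(t)=\operatorname{Re}(e^{\mathrm i\omega t}\bar b)$. Then $x(t)\in\mathcal C$, and
\[
\frac{d}{dt}\big(e^{-\mathrm i\omega t}\,l\,x\big)=\tfrac12|b|^2+\tfrac12e^{-2\mathrm i\omega t}\,b^\top b .
\]
The right-hand side has a positive mean, so $x$ is unbounded. This contradicts (L2).

For the controller \eqref{cB}, a Schur complement gives the closed-loop characteristic polynomial
\[
P_\alpha(s)=(s+\alpha)^m\det\Big(sI-A+\frac{\alpha}{s+\alpha}BG^{-1}Ce^{AT}\Big).
\]
For the other two controllers it is $(s+\alpha)^m\det(sI-F)$, as is seen in the coordinates $(x,v)$. In all cases, as $\alpha\to\infty$, we have $\alpha^{-m}P_\alpha(s)\to\det(sI-F)$ and $\alpha^{-n-m}P_\alpha(\alpha s)\to s^n(s+1)^m$. These two limits are $P_0(s)$ and $s^nQ(s)$.\hfill$\Box$

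\medskip\noindent\emph{Proof of Lemma \ref{poly}.}
Let $D_k$ denote the Hurwitz determinants. By the Li\'enard-Chipart criterion \cite[Ch.~XV]{Gant}, a polynomial of degree $n$ with positive coefficients is Hurwitz if and only if $D_{n-1},D_{n-3},\dots$ are positive, and in that case all the $D_k$ are positive. If it has no root in the open right half-plane, then a small shift of the roots shows that all the $D_k$ are nonnegative.

For $j\le2$, $S_j$ is Hurwitz because its coefficients are positive. For $j\ge3$, the polynomial $j!S_j=s^j+js^{j-1}+j(j-1)s^{j-2}+\cdots$ has
\[
D_2=2j(j-1),\qquad D_3=2j^2(j-1)(j-2)(5-j),
\]
and for $j=5$ it has $D_4=-38400$. This proves the first assertion.

The polynomial $p_{1,\lambda}=s^2+\lambda s+\lambda$ is Hurwitz for all $\lambda>0$. For the others, $D_1=\lambda$ and
\begin{align*}
p_{2,\lambda}:&\quad D_2=2\lambda(\lambda-1),\\
p_{3,\lambda}:&\quad D_3=12\lambda^2(\lambda-3),\\
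p_{4,\lambda}:&\quad D_2=4\lambda(\lambda-3),\qquad D_4=192\lambda^2(\lambda^2-6\lambda-3).
\end{align*}
The positive root of $\lambda^2-6\lambda-3$ is $3+2\sqrt3$, and the second assertion follows.\hfill$\Box$

\medskip\noindent\emph{Proof of Lemma \ref{unif}.}
By Lemma \ref{poly}, $H_\infty$ is Hurwitz. Let $P>0$ solve $PH_\infty+H_\infty^\top P=-I$. Along the solutions of $W'=H_\lambda W$, the function $V:=\zeta^\top P\zeta+|\theta|^2$ satisfies
\[
V'\le-|\zeta|^2+C|\zeta||\theta|-(2\lambda-C)|\theta|^2\le-\tfrac12|W|^2
\]
for all $\lambda$ beyond some $\lambda_1$. This proves the bound for $\lambda\ge\lambda_1$. Since $c_j$ increases with $j$, the matrices $H_\lambda$ with $\lambda_0\le\lambda\le\lambda_1$ form a compact set of Hurwitz matrices, on which the bound is also uniform. The estimate \eqref{West} follows from \eqref{Weq} by variation of constants.\hfill$\Box$

\medskip\noindent\emph{Proof of Lemma \ref{inst}.}
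The closed-loop vector field is continuous. It is differentiable at the origin, because $g_u^{-1}$ is continuous and $g(0)=0$. Its linearization is the closed loop of the linearized plant, which also satisfies Assumption \ref{A2}. For that plant, \eqref{zY} and \eqref{YR} with $r=0$ give $|z|\le C(|W|+|\eta|)$ for small $T$, so $(W,\eta)$ is a linear coordinate system.

By \eqref{Weq} and $T\dot\eta=O(T|z|)$, the system matrix in these coordinates is $T^{-1}\big(\operatorname{diag}(H_\lambda,0)+O(T)\big)$. For small $T$ it has an eigenvalue in the open right half-plane. The origin is then unstable by Lyapunov's indirect method \cite[Ch.~4]{Khalil}, whose proof needs only that the remainder be $o(|z|)$. For the limit loop we have $\theta=0$, and the same argument applies in the coordinates $(\zeta,\eta)$ with $H_\infty$ in place of $H_\lambda$.\hfill$\Box$

\end{document}
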